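# Antiferromagnetic correlations and pair condensation in Hubbard bilayers

Claude

*Autonomous unpublished manuscript*

We study the repulsive Hubbard bilayer in the dynamical cluster approximation, with the cluster problem treated exactly. For weak repulsion $U$, we prove that the system becomes superconducting at $\ln T_c=-[1+O(U)]/(\lambda U^2)$ whenever an explicit constant $\lambda$ is positive. For a single rung, which describes layers of infinite coordination, $\lambda>0$ exactly when the interlayer spin susceptibility is antiferromagnetic, and the condensate consists of interlayer singlets. For Bethe layers we prove $\lambda>0$ from quarter to three-quarter filling, for every interlayer hopping $t_\perp$ that leaves two Fermi surfaces. For square layers we prove it for every $0<t_\perp<4t$, with a doping range and a lower bound on $\lambda$ that do not depend on the cluster size. In this framework the pairs need no additional mechanism to condense. The allowed range of $U$ depends on the cluster, and we do not prove long-range order on the two-dimensional lattice itself.

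## I. INTRODUCTION

Several high-temperature superconductors are built from pairs of adjacent planes, among them YBCO and pressurized La$_3$Ni$_2$O$_7$.[1] In underdoped YBCO the spin response starts to fall well above $T_c$, and this was attributed early on to singlets formed across the bilayer.[2] One may ask whether antiferromagnetic correlations between the planes merely form pairs, or also make them condense. The simplest model for this question is

$$
\mathcal H=-t\sum_{\langle ij\rangle l\sigma}(c^\dagger_{il\sigma}c_{jl\sigma}+{\rm H.c.})-t_\perp\sum_{i\sigma}(c^\dagger_{i1\sigma}c_{i2\sigma}+{\rm H.c.})+U\sum_{il}(n_{il\uparrow}-\tfrac12)(n_{il\downarrow}-\tfrac12)-\mu\sum_{il\sigma}n_{il\sigma},\tag{1}
$$

where $l=1,2$ labels the planes, $U>0$ and $t_\perp>0$.

Bulut *et al.*[3] found a tendency towards nodeless singlet pairing in this model. Dos Santos[4] simulated lattices of up to $2\times(8\times8)$ sites at half and quarter filling. He found interplanar $d_{x^2-z^2}$ pairing to dominate, and linked pair formation at sufficiently large $t_\perp$ to antiferromagnetic correlations between the planes. Seeing no transition, he concluded that condensation requires a mechanism outside the model.

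Later work points the other way. The dynamical cluster approximation (DCA)[5] and related methods give numerical evidence for sign-changing ($s_\pm$) superconductivity.[6,7] Cho *et al.*[8] reached the same state by numerically diagonalizing the second-order Kohn–Luttinger vertex.[9] For layers of infinite coordination, a Gutzwiller calculation[10] finds superconductivity near the Mott insulator, but no detectable order in the doped, weakly correlated metal. On the rigorous side, solutions of dynamical mean-field theory (DMFT)[11] have been constructed with the impurity self-energy truncated at second order.[12] Superconducting order has also been excluded at exactly half filling.[13] We know of no proof that the bilayer superconducts, either on the lattice or in these cluster theories.

Here we give such a proof for the DCA and DMFT equations, with no truncation of the impurity problem. The mechanism is that of Kohn and Luttinger. What is new is control of all orders in $U$, at all low temperatures and inside the ordered phase, together with analytic proofs that the coupling is attractive.

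In Sec. II we derive the sign of the coupling from the magnetic susceptibility. In Sec. III we construct the superconducting solution. Section IV gives our conclusions, and the Appendix proves the required bounds on the impurity problem.

## II. MAGNETIC PROPERTIES

The DCA divides the Brillouin zone into squares of side $2\pi/\ell$, centered at the momenta $\mathbf K$ of an $\ell\times\ell$ cluster. A *patch* $a=(\mathbf K,k_z)$ is one such square together with $k_z\in\{0,\pi\}$. The $M=2\ell^2$ patches are dual to the sites $X$ of a periodic $2\times(\ell\times\ell)$ cluster. Let $\rho_a$ be the normalized distribution of $\xi=\varepsilon_{\mathbf k}-t_\perp\cos k_z-\mu$ over the patch.

For $\ell=1$ the cluster is a rung, and $\rho_\pm(\xi)=\rho(\xi+\mu\pm t_\perp)$, where $\rho$ is the density of states of one layer. The scheme is then the DMFT of the bilayer,[11,14] and $\rho$ may be any density of compact support. The semicircle describes Bethe layers of infinite coordination.

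We call the band structure *regular* if each $\rho_a$, near $\xi=0$, is either smooth and positive or identically zero. In the first case the patch is *active*. We write $N_a=\rho_a(0)$. For square layers and given $\ell$ and $t_\perp$, regularity fails only at finitely many $\mu$: at critical values of the dispersion, and where a Fermi curve meets a patch corner or is tangent to a patch edge.

Fix a group of point symmetries containing $\mathbf k\to-\mathbf k$. All functions of $a$ will be invariant under it. The full group of the square selects $s$ waves, while the smallest choice also admits $d$ waves.

The free propagator is

$$
g_a(z)=\int\frac{\rho_a(\xi)\,d\xi}{z-\xi}.\tag{2}
$$

Let $g(X,\tau)$ be its transform to cluster sites and imaginary time at $T=0$. The static susceptibility per spin is

$$
\chi(X)=-\int_{-\infty}^{\infty}g(X,\tau)\,g(X,-\tau)\,d\tau,\qquad \chi_q=\sum_Xe^{-iq\cdot X}\chi(X).\tag{3}
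$$

Its rung element $\chi_\perp=\chi(\hat z)$ is negative when the response is antiferromagnetic.

For real vectors $F$ supported on active patches, define

$$
(F,F')=M^{-1}\sum_aF_aF'_a,\quad |F|=\max_a|F_a|,\quad F(X)=M^{-1}\sum_ae^{ia\cdot X}F_a,\quad w(F)=M^{-1}\sum_aF_a^2/N_a .
$$

With $(\chi F)_a=M^{-1}\sum_b\chi_{a+b}F_b$, we have

$$
(F,\chi F)=\sum_X\chi(X)F(X)^2.\tag{4}
$$

The cluster version of the Kohn–Luttinger eigenvalue[9] is

$$
\lambda=\max\Big\{-\frac{(F,\chi F)}{w(F)}:\ F\ne0,\ F(0)=0\Big\}.\tag{5}
$$

The constraint removes on-site pairs.

**Theorem 1.**

(a) *For a rung with both bands active,*

$$
\lambda=-2\chi_\perp\,\frac{N_+N_-}{N_++N_-}.\tag{6}
$$

(b) *Let $\rho(\varepsilon)=(2/\pi)\sqrt{1-\varepsilon^2}$ and $|\mu|+t_\perp<1$, and let $n_\pm$ be the band fillings per spin. Then*

$$
\chi_\perp=-2t_\perp(n_+-n_-)+\frac2\pi\int_0^{2t_\perp}\!\sqrt{y(2t_\perp-y)(2-y)(2+2t_\perp-y)}\,dy .\tag{7}
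$$

*Moreover $\lambda>0$ whenever the density $n=n_++n_-$ lies in $[\frac12,\frac32]$.*

(c) *For square layers with $0<t_\perp<4t$ there is $\mu_0>0$, independent of $\ell$, with the following property. For $|\mu|<\mu_0$, and for $\ell=1$ or any even $\ell$,*

$$
\lambda\ge\frac{\rho(t_\perp)}{4\pi}\int_{-\infty}^\infty\Big[\int\frac{(t_\perp-\varepsilon)\rho(\varepsilon)\,d\varepsilon}{(t_\perp-\varepsilon)^2+\omega^2}\Big]^2d\omega>0 .\tag{8}
$$

*Proof.* (a) The constraint forces $F\propto(1,-1)$, and (4) gives (6).

(b) Let $g_0(z)=\int\rho(\varepsilon)\,d\varepsilon/(z-\varepsilon)$ and $\delta g(z)=g_0(z+t_\perp)-g_0(z-t_\perp)$. Then

$$
\chi_\perp=-\frac1{8\pi}\int_{-\infty}^\infty\delta g(\mu+i\omega)^2\,d\omega .
$$

On the integrand $\partial_\mu=-i\partial_\omega$, so only boundary terms at $\omega=0^\pm$ contribute to the derivative:

$$
\partial_\mu\chi_\perp=-\tfrac12\,[\rho(\mu+t_\perp)-\rho(\mu-t_\perp)]\,{\rm Re}\,\delta g(\mu+i0).
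$$

Also $\chi_\perp\to0$ as $\mu\to-\infty$. For the semicircle, ${\rm Re}\,g_0(\varepsilon)$ equals $2\varepsilon$ inside the band and $2\varepsilon+2\sqrt{\varepsilon^2-1}$ below it. Integration in $\mu$ gives (7).

Since $\sqrt{(2-y)(2+2t_\perp-y)}<2+t_\perp-y$, the integral in (7) is less than $\pi t_\perp^2$. It therefore suffices to show that $p\equiv n_+-n_-\ge t_\perp$.

By particle-hole symmetry we take $\mu\le0$, where $p$ increases with $\mu$. If $t_\perp>\frac12$, lower $\mu$ until $n_-=0$. There $p=\int_{-1}^{2t_\perp-1}\rho\ge t_\perp$, because the cumulative distribution is concave on $[0,1]$.

If $t_\perp\le\frac12$, lower $\mu$ until $n=\frac12$. Let $E(\nu)$ be the Fermi energy of a band with filling $\nu$. Then $2t_\perp/p$ is the average of $E'$ over $[\frac14-\frac p2,\frac14+\frac p2]$. The function $E'$ is convex, because $E'''=(3\rho'^2-\rho\rho'')/\rho^5>0$. The average thus increases with $p$, and it equals $2$ at the largest value $p=\frac12$. Hence $p\ge t_\perp$.

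(c) Take $F_a=N_a\cos k_z/N_\pm$, where $N_\pm=\rho(\mu\pm t_\perp)$ refers to the band of $a$. Then $F(0)=0$, $F(\hat z)=1$, and $w(F)=\frac12(N_+^{-1}+N_-^{-1})$.

At $\mu=0$ a shift by $(\pi,\pi,\pi)$ reverses $\xi$. Hence $F(X)$ vanishes on the even sublattice, and

$$
\chi(X)=(-1)^X\int g(X,\tau)^2\,d\tau ,
$$

which is the free-fermion form of the bipartite sign rule.[15] Every term of (4) is then nonpositive, so $(F,\chi F)\le\chi_\perp$. Since $g(\hat z,\tau)$ is an average over the whole zone, $\chi_\perp$ does not depend on $\ell$. We obtain $\lambda\ge\rho(t_\perp)|\chi_\perp|$, which is twice the bound (8).

It remains to show that $(F,\chi F)$ is continuous at $\mu=0$ uniformly in $\ell$. For fixed $\ell$ continuity is clear. It thus suffices to show that $(F,\chi F)$ has a common limit along all sequences $\ell\to\infty$, $\mu\to0$. We center the cluster at the origin and extend functions of $X$ by zero.

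The total density of states is bounded near the Fermi level. Therefore $\sup_X|g(X,\tau)|$ and $\sum_Xg(X,\tau)^2$ are both at most $C/(1+|\tau|)$, and $\|g(\cdot,\tau)\|_{l^3}^2\le C(1+|\tau|)^{-4/3}$.

For each $\tau\neq0$, $g$ converges pointwise to the half-filled lattice propagator. Averaging over patches cannot increase its $l^2$ norm, so it also converges in $l^2$, and hence in $l^3$. By dominated convergence in (3), $\chi$ converges in $l^{3/2}$.

The function $F(X)$ converges pointwise, and we claim that it is bounded in $l^6$. Draw six independent points from the Fermi curves, with patch probabilities $|F_a|/M$. Then $\sum_XF(X)^6$ is at most $M$ times the probability that their patch labels sum to zero. This event requires the six in-plane momenta to sum to $O(1/\ell)$, modulo $2\pi$.

The Fermi curves have nonzero curvature, so the Fourier coefficients of their measures are $O(|X|^{-1/2})$. The sum of six momenta therefore has a bounded density, and the probability is $O(\ell^{-2})$. This proves the claim. Consequently $F(X)^2$ converges weakly in $l^3$, and (4) converges. ∎

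## III. SUPERCONDUCTING PROPERTIES

We use Nambu spinors $\Psi_a=(c_{a\uparrow},c^\dagger_{-a\downarrow})$, Pauli matrices $\tau_i$, and fermionic Matsubara frequencies $\omega$. With an auxiliary pair source $h$, the DCA equations are

$$
G_a(\omega)=\int\frac{\rho_a(\xi)\,d\xi}{i\omega-\xi\tau_3-\Sigma_a(\omega)-h_a\tau_1},\qquad \mathcal G_a^{-1}=G_a^{-1}+\Sigma_a,\qquad \Sigma=\Sigma_{\rm imp}[\mathcal G].\tag{9}
$$

Here $\Sigma_{\rm imp}[\mathcal G]$ is the exact self-energy of the Hubbard cluster with bare propagator $\mathcal G$. Physical solutions have $h=0$.

We call $\Sigma$ *admissible* if three conditions hold.

1. It has the time-reversal-invariant singlet form
$$
\Sigma_a=-is_a+x_a\tau_3+\phi_a\tau_1,\tag{10}
$$
with $s$ real and odd in $\omega$, and $x,\phi$ real and even.
2. It is causal: it continues analytically to the upper half plane with ${\rm Im}\,\Sigma\le0$.
3. It satisfies $\|\Sigma_a(\omega)\|\le\eta$, where $\eta$ is a small constant independent of $U$ and $T$.

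The order parameter is the pair amplitude on active patches,

$$
F_a=T\sum_\omega f_a(\omega),\qquad f_a=-\tfrac12{\rm tr}\,\tau_1G_a .\tag{11}
$$

**Theorem 2.** *Fix a cluster and a regular band structure with $\lambda>0$. There are positive constants $\eta,U_0,T_0,C$ such that, for $0<U\le U_0$, $0<T\le T_0$, and*

$$
T_\pm=\exp\Big[-\frac{1\mp CU}{\lambda U^2}\Big],\tag{12}
$$

*the admissible solutions of (9) with $h=0$ have the following properties.*

(i) *Exactly one is normal, with $\phi=0$. Its propagator differs from the free one by at most $CU$ at every frequency.*

(ii) *For $T\ge T_+$ there is no other.*

(iii) *For $T\le T_-$ the grand potential is minimized by a solution with $F\ne0$, and is strictly lower there than for the normal solution. The gap $\max_{a\ \rm active}|\phi_a(\pi T)|$ lies between $T_-$ and $T_+$, and $|F(0)|\le CU|F|$.*

Below, $C$ and $c$ denote positive constants independent of $U$ and $T$. We use the norms

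$$
\|G\|_1=T\sum_{a,\omega}\|G_a(\omega)\|,\qquad \|\Sigma\|_*=\sup_{a,\omega}\|\Sigma_a(\omega)\|+\sup_{a,\,\omega\ne\omega'}\frac{\|\Sigma_a(\omega)-\Sigma_a(\omega')\|}{|\omega-\omega'|^{1/4}}.
$$

Let $\mathcal K$ be the convex set of propagators $\mathcal G_a=\int d\nu_a(E)/(i\omega-E)$, with $\nu_a$ a positive matrix measure of unit mass, that satisfy $\|\mathcal G_a\|\le A$ and $\|\mathcal G_a-1/i\omega\|\le A/\omega^2$. The Appendix proves the following.

**Lemma.** *There are $U_1,C_1>0$, depending only on $A$ and $M$, such that the following holds for $T\le1$ and $\mathcal G,\mathcal G'\in\mathcal K$. The self-energy $\Sigma=\Sigma_{\rm imp}[\mathcal G]$ is analytic for complex $|U|<U_1$, and*

$$
\|\Sigma_a(\omega)\|\le C_1|U|,\qquad\|\Sigma_a(\omega)-\Sigma_a(\omega')\|\le C_1|U||\omega-\omega'|,\tag{13}
$$

$$
\|\Sigma_{\rm imp}[\mathcal G]-\Sigma_{\rm imp}[\mathcal G']\|_*\le C_1|U|\,\|\mathcal G-\mathcal G'\|_1.\tag{14}
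$$

For real $U$ the impurity self-energy is causal.[12,16] Spin rotations, time reversal and the cluster symmetries preserve the form (10).

We prove Theorem 2 by solving (9) at prescribed $F$, computing the source this requires, and minimizing over $F$.

### A. Solution at prescribed pair amplitude

Put $y=\omega+s$, $d=\phi+h$ and $R=(y^2+d^2)^{1/2}$. Causality gives $R\ge|\omega|$. The integral in (9) is

$$
G_a=\tau_3\,{\rm Re}\,g+(iy+d\tau_1)\frac{{\rm Im}\,g}{R},\qquad g=g_a(-x+iR).\tag{15}
$$

For small $\eta$, regularity gives

$$
|g|\le \frac C{1+R},\qquad |g'|\le \frac C{1+R^2},\qquad -{\rm Im}\,g=\pi N_a+O(|x|+R).
$$

Let $\Sigma$ be admissible and $|h|\le2\eta$. Then $\mathcal G=(1+G\Sigma)^{-1}G$ obeys the two bounds defining $\mathcal K$, with $A$ independent of $U$, $T$ and $\eta$.

It also has the required spectral representation. Indeed, $G_a$ is the compression to constant functions of a resolvent on $L^2(\rho_a)\otimes\mathbb C^2$. The Schur complement formula gives

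$$
\mathcal G_a^{-1}(z)=z-\bar\xi_a\tau_3-h_a\tau_1-Y_a(z),
$$

where $\bar\xi_a$ is the mean of $\rho_a$, ${\rm Im}\,Y_a\le0$, and $\|Y_a\|\le C/{\rm Im}\,z$. Thus $\mathcal G\in\mathcal K$.

Let $\mathcal D$ be the set of admissible $\Sigma$ obeying (13). It is convex. It is complete in $\|\cdot\|_*$, since causality survives pointwise limits by Montel's theorem.

On inactive patches we set $h_a=0$. There all derivatives of $G$ with respect to $x,y,d$ are $O(1/(1+\omega^2))$.

On active patches we write $d=\Delta_a+\tilde\phi_a(\omega)$, with $\tilde\phi_a(\omega)=\phi_a(\omega)-\phi_a(\pi T)$, and use $\Delta_a\in[-\eta,\eta]$ as the variable in place of $h_a$. In $\mathcal D$ both $s$ and $\tilde\phi$ are $O(U|\omega|)$, so $R=(\omega^2+\Delta_a^2)^{1/2}[1+O(U)]$. From (15),

$$
\|\partial_xG\|\le\frac C{1+\omega^2},\qquad\|\partial_yG\|+\|\partial_dG\|\le\frac C{R(1+R)}.\tag{16}
$$

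At fixed $\Delta$, the variations of $y$ and $d$ are at most $C\|\delta\Sigma\|_*\min(1,|\omega|^{1/4})$. They therefore produce no logarithm, and $\|\delta G\|_1\le C\|\delta\Sigma\|_*$.

Next, $\partial_df=-(y^2/R^3)\,{\rm Im}\,g+O(1/(1+\omega^2))$, and the first term is nonnegative. Put $L_a=-\ln\max(T,|\Delta_a|)$. For small $\eta$ and $T_0$,

$$
\frac{\partial F_a}{\partial\Delta_a}\ge cL_a,\qquad\Big\|\frac{\partial G}{\partial\Delta_a}\Big\|_1\le CL_a.\tag{17}
$$

Also $F_a=O(U)$ at $\Delta_a=0$. Hence there is $F_*>0$, independent of $U$ and $T$, such that each $\Sigma\in\mathcal D$ and $|F|\le F_*$ determine a unique $\Delta$. When $\delta\Delta_a$ is eliminated, the factors $L_a$ in (17) cancel, leaving

$$
\|\delta G\|_1+\|\delta\mathcal G\|_1\le C(\|\delta\Sigma\|_*+|\delta F|).\tag{18}
$$

By (14) and (18), the map $\Sigma\mapsto\Sigma_{\rm imp}[\mathcal G]$ at fixed $F$ is a contraction of $\mathcal D$, with constant $CU$. Its fixed point, and the corresponding source $h(F)$, are Lipschitz in $F$.

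At $F=0$ the map preserves $\phi=0$, so the fixed point is normal and $h(0)=0$. We compare the solution at $F$ with this one, and with the free propagator $G^0$. Writing $\mathfrak f=-\frac12{\rm tr}\,\tau_1\mathcal G$ and using $\mathcal G-G=-G\Sigma\mathcal G$, we get

$$
\|f\|_1\le C|F|,\qquad\|\phi\|_*+\|\mathfrak f-f\|_1\le CU|F|,\qquad\|\mathcal G-G^0\|_1\le C(U+|F|).\tag{19}
$$

In particular, the pair amplitude on inactive patches is $O(U|F|)$.

Conversely, any admissible solution with $h=0$ lies in $\mathcal D$ by the Lemma. It has $|\Delta|\le CU$, and so $|F|\le CU\ln(1/U)\le F_*$. *The physical admissible solutions are therefore exactly the zeros of $h(F)$.* Part (i) follows, its bound coming from (13) and (15) with $d=0$.

### B. The source

Let $|\Delta|=\max_a|\Delta_a|$ and $L=-\ln\max(T,|\Delta|)$. In the sum $F_a=-T\sum_\omega d\,{\rm Im}\,g/R$, the part $\tilde\phi$ of $d$ contributes $O(U|F|)$ by (19). The part $\Delta_a$ contributes $\Delta_a\{N_aL_a[1+O(U)]+O(1)\}$. Since $|\Delta_a|(L_a-L)\le|\Delta|$, we find

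$$
cL|\Delta|\le|F|\le CL|\Delta|,\qquad\Delta_a=\frac{F_a}{N_aL}+O\Big(\frac{U+1/L}{L}\,|F|\Big).\tag{20}
$$

To compute $\phi$, hold $\mathcal G$ fixed and regard the coupling in $\Sigma_{\rm imp}$ as a complex variable. The diagonal propagator $\frac12(\mathcal G+\tau_3\mathcal G\tau_3)$ belongs to $\mathcal K$, and its self-energy is diagonal by gauge invariance. By (14), the off-diagonal part of $\Sigma_{\rm imp}[\mathcal G]$ is thus $O(\|\mathfrak f\|_1)$ throughout the disk of analyticity. Cauchy's estimate then bounds the sum of *all* terms beyond second order by $CU^3|F|$.

Through second order,

$$
\Sigma(X,\tau)=-U\delta_{X0}\,\delta(\tau)\,{\rm adj}\big[\mathcal G+\mathcal G\Sigma^{(1)}\mathcal G\big](0,0)-U^2\det\mathcal G(X,\tau)\ {\rm adj}\,\mathcal G(-X,-\tau).
$$

Here adj is the $2\times2$ adjugate, $\Sigma^{(1)}$ is the first-order term, and equal times are averaged symmetrically. The off-diagonal element is

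$$
\phi_a(\pi T)=-U\bar F-\frac{U^2T}M\sum_{b,\omega}\Pi_{a+b}(\pi T+\omega)\,\mathfrak f_b(\omega)+O(U^3|F|).\tag{21}
$$

The number $\bar F=F(0)+O(U|F|)$ is independent of $a$, and $\Pi$ is the Fourier transform of $\det\mathcal G(X,\tau)$.

Replacing $\mathcal G$ by $G^0$ changes $\Pi$ by $O(U+|F|)$, by (19), and $|F|\le CLe^{-L}\le C/L$. The free bubble differs from $\chi_{a+b}$ by $O(\min(1,|\omega|))$, because $g_b(i\omega)$ has derivative $O(1/(1+\omega^2))$ on each half line. Finally, (15) and (19) give

$$
T\sum_\omega|\mathfrak f_b(\omega)|\min(1,|\omega|)\le C(|\Delta|+U|F|).
$$

Inserting these estimates and (20) in $h_a=\Delta_a-\phi_a(\pi T)$, we obtain

$$
h_a=\frac{F_a}{N_aL}+U\bar F+U^2(\chi F)_a+O(\kappa|F|),\qquad\kappa=\Big(U+\frac1L\Big)\Big(U^2+\frac1L\Big).\tag{22}
$$

### C. Minimization

Let $V$ be the cluster interaction. The grand potential per site,[5,17] measured from its free value, is

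$$
\Omega=-\frac TM\ln\langle e^{-V}\rangle_{\mathcal G}+\frac TM\sum_{a,\omega}\Big[\ln\det(1-\mathcal G_a\Sigma_a)-\int\!\rho_a\ln\det\Big(1-\frac1{i\omega-\xi\tau_3}(\Sigma_a+h_a\tau_1)\Big)d\xi\Big].\tag{23}
$$

The bracket is $O(\omega^{-2})$. The variation of the first term is $-(T/M)\sum{\rm tr}\,(G-\mathcal G)\,\delta\mathcal G^{-1}$. By (9), the terms in $\delta\mathcal G^{-1}$ and $\delta\Sigma$ cancel at each frequency, leaving $d\Omega=-2(F,dh)$.

All quantities are Lipschitz in $F$, so this identity holds almost everywhere on every segment. The function $\Gamma(F)=\Omega+2(h,F)$ is therefore continuously differentiable, with $d\Gamma=2(h,dF)$. Its critical points are the physical solutions, and there $\Gamma=\Omega$.

Split $F$ into a vector with $F(0)=0$ and a multiple of a fixed vector. Then (5) gives

$$
(F,\chi F)\ge-\lambda w(F)-C|F||F(0)|.
$$

The first-order repulsion absorbs the cross term, since $UF(0)^2-CU^2|F||F(0)|\ge-C'U^3|F|^2$. Thus (22) implies

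$$
(h,F)\ge\Big(\frac1L-\lambda U^2-C\kappa\Big)w(F).\tag{24}
$$

Let $v$ be a maximizer in (5), with $|v|=1$. For $F$ proportional to $v$, (22) gives instead

$$
(h,F)\le\Big(\frac1L-\lambda U^2+C\kappa\Big)w(F).\tag{25}
$$

Choose $\eta$ and $T_0$ small, so that $1/L$ is small, and choose the constant in (12) large. Then the bracket in (24) is positive when $\max(T,|\Delta|)\ge T_+$. The bracket in (25) is below $-cU^3$ when $\max(T,|\Delta|)\le T_-$.

For $T\ge T_+$ we have $(h,F)>0$ for all $F\ne0$, which proves (ii).

Now let $T\le T_-$. Along $F=rv$ with $0\le r\le T_-$, (20) gives $|\Delta|\le T_-$. Integrating (25),

$$
\Gamma(T_-v)-\Gamma(0)\le-cU^3T_-^2 .
$$

On the boundary $|F|=F_*$ we have $|\Delta|\ge c$, so $(h,F)>0$ and $\Gamma$ decreases inwards. The minimum of $\Gamma$ is therefore attained at an interior point $F\ne0$, where $h=0$.

At this point (24) forces $|\Delta|<T_+$. Hence $1/L\le CU^2$, and (22) gives $|F(0)|\le CU|F|$.

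For the lower bound on the gap, note that (24) implies $\Gamma(F)-\Gamma(0)\ge-CU^2|F|^2$ everywhere. The minimizer therefore has $|F|\ge c\sqrt U\,T_-$. By (20), $\ln|\Delta|\ge\ln T_--C\ln(1/U)$, and the last term is absorbed by enlarging the constant in (12). This proves (iii). ∎

### D. Structure of the condensate

For a rung, (iii) gives $F_-=-F_+[1+O(U)]$. The pairs are interlayer singlets, and the two gaps have opposite signs by (20). If only one band is active, $F(0)$ is proportional to $F$. Then (22) gives $(h,F)>0$ for all $F\neq0$, and there is no admissible superconducting solution at any $T\le T_0$.

For the rung solution on square layers, let $P[\varphi]$ be the pair amplitude with form factor $\varphi(\mathbf k,k_z)$. The integrals in (15), together with (19) and (20), give $P[\xi]=O(U|F|)$, while $P[1]=O(U|F|)$ by (iii). Inserting $\xi=-2t(\cos k_x+\cos k_y)-t_\perp\cos k_z-\mu$ yields

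$$
P[\cos k_x-\cos k_z]=-\Big(1+\frac{t_\perp}{4t}\Big)P[\cos k_z]\,[1+O(U)]\ne0 .
$$

Thus the $d_{x^2-z^2}$ pair field singled out in Ref. 4 acquires a nonzero expectation value.

## IV. CONCLUSIONS

We have proved that weak on-site repulsion alone produces a condensate in the DMFT and DCA descriptions of the Hubbard bilayer. The result covers Bethe layers from quarter to three-quarter filling, whenever both bands cross the Fermi level. It also covers lightly doped square layers with $0<t_\perp<4t$, on every even cluster, apart from countably many nonregular values of $\mu$. Fillings refer to $U=0$; by (19), the interaction shifts them by $O(U)$.

The link between pairing and interlayer antiferromagnetism proposed in Ref. 4 becomes the exact relation (6). In our regime, however, it requires no minimum $t_\perp$, and the same correlations also condense the pairs. No pseudogap precedes the transition, since the normal propagator stays within $O(U)$ of the free one.

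These results have definite limits. Although the bound (8) is uniform in $\ell$, the constant $U_0$ is not, so we have not controlled $\ell\to\infty$ at fixed $U$. In that limit one expects a Kosterlitz–Thouless transition. We make no claim about the value $U=4t$ used in Ref. 4. Finally, we have compared only homogeneous, nonmagnetic singlet solutions with small self-energy. At exactly half filling, nesting is expected to produce antiferromagnetism first, so the physical application is to $\mu\ne0$.

## APPENDIX: PROOF OF THE LEMMA

We use the standard multiscale method for fermions.[18] The quartic interaction is irrelevant for an impurity, and the marginal quadratic terms are absorbed into the propagator at each step. Write $u=|U|$.

*Norms.* For a covariance $\mathcal C$ and an even Grassmann functional $W$, let

$$
\mathcal R_{\mathcal C}W(\Psi)=-\ln\int d\mu_{\mathcal C}(\Psi')\,e^{-W(\Psi+\Psi')},
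$$

with the constant term dropped. Then $\mathcal R_{\mathcal C+\mathcal C'}=\mathcal R_{\mathcal C'}\mathcal R_{\mathcal C}$.

For a kernel $W_{2n}$ of degree $2n$, let $|W_{2n}|_\Lambda$ be the integral of $|W_{2n}|(1+\Lambda\,{\rm diam})$ over all arguments but one, maximized over the remaining one. Here diam is the diameter of the time arguments on the circle of length $1/T$. The *first moment* is the same integral with weight diam. Put $\|W\|_{r,\Lambda}=\sum_nr^{2n}|W_{2n}|_\Lambda$.

We use the following results of Ref. 19. Suppose $\mathcal C$ has determinant bound $r$, that $|\mathcal C|_\Lambda\le\alpha$, and that $\vartheta=2\alpha r^{-2}\|W\|_{3r,\Lambda}\le\frac12$. Then $\mathcal R_{\mathcal C}W$ is analytic in $W$. In the norm $\|\cdot\|_{r,\Lambda}$, its part linear in $W$ is at most $\|W\|_{3r,\Lambda}$, and the rest is at most $2\vartheta\|W\|_{3r,\Lambda}$.

The result is stated there for $\Lambda=0$. The weight passes through the tree expansion, because the weight of a tree is at most the product of the weights of its vertices and lines.

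Determinant bounds are subadditive. Gram's inequality gives the bound $C\|\mathcal C\|_1^{1/2}$ for a covariance summable in frequency, and $(i\omega-1)^{-1}$ has a bound independent of $T$.[19]

*Covariances.* The spectral representation gives, for $k=1,2,3$ and real $|\omega|\ge\pi T$,

$$
\|\partial_\omega^k\mathcal G\|\le k!\,|\omega|^{-k}\|{\rm Im}\,\mathcal G\|\le C|\omega|^{-k}(1+|\omega|)^{-1}.
$$

The bound on ${\rm Im}\,\mathcal G$ extends between Matsubara frequencies because $\omega/(\omega^2+E^2)$ changes there by at most a factor of three.

Summation by parts shows that a smooth dyadic piece of $\mathcal G$ at frequency $\Omega_0\le1$ is bounded by $C\Omega_0(1+\Omega_0|\tau|)^{-3}$. For $\Omega_0$ of order $T$ this is immediate. The piece $|\omega|\gtrsim1$ obeys the same bound with $\Omega_0=1$. Each piece thus has $|\cdot|_\Lambda\le C$ for $\Lambda\lesssim\Omega_0$.

Let $\theta$ be a smooth even cutoff, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $[-1,1]$. Put $\Lambda_j=\gamma^{-j}$ with $\gamma=4\cdot6^{12}$, and $\mathcal C_j=[1-\theta(\omega/\Lambda_j)]\mathcal G$. Then $\mathcal C_J=\mathcal G$ at the first $J$ with $\Lambda_J<\pi T$. The covariance $\mathcal C_0$ has a uniform determinant bound, since it differs from $(i\omega-1)^{-1}$ by a summable function.

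Write $\mathcal C^\Sigma=(1-\mathcal C\Sigma)^{-1}\mathcal C$, and suppose that $|\Sigma|_{\Lambda_j}\le Cu$. On the support of one dyadic piece, $\mathcal C$ may be replaced by the sum of the neighboring pieces. The Neumann series then converges in the weighted convolution algebra. Hence $S=\mathcal C_{j+1}^\Sigma-\mathcal C_j^\Sigma$ satisfies

$$
|S|_{\Lambda_{j+1}}\le C,\qquad\|S\|_1\le C\Lambda_j,\qquad\text{and}\qquad|\mathcal C_{j+1}^\Sigma|_{\Lambda_{j+1}}\le C(j+1).\tag{A1}
$$

In particular, $S$ has determinant bound $r_j=b\sqrt{\Lambda_j}$ for a fixed constant $b$.

*Recursion.* Let $\Sigma_j$ be the self-energy for the covariance $\mathcal C_j$, and let

$$
W_j=\mathcal R_{\mathcal C_j^{\Sigma_j}}(V-\bar\Psi\Sigma_j\Psi).
$$

This generates the fully amputated connected functions, and has no quadratic part. Take $\Sigma=\Sigma_j$ in (A1), put $\hat G=\mathcal C_{j+1}^{\Sigma_j}$, and let $k$ be the quadratic kernel of $\mathcal R_SW_j$. The full propagator at the next scale is $\hat G+\hat Gk\hat G$, so

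$$
\Sigma_{j+1}-\Sigma_j=k(1+\hat Gk)^{-1}.\tag{A2}
$$

The functional $W_{j+1}$ is the nonquadratic part of $\mathcal R_SW_j$, with $(1+\hat Gk)^{-1}$ or $(1+k\hat G)^{-1}$ attached to each leg.

Set $W_{-1}=\Sigma_{-1}=0$. We claim that, for suitable $B,B'$ and small $u$,

$$
|W_{j,4}-W_{j-1,4}|_{\Lambda_j}\le Bu\Lambda_j^{1/2},\qquad\|W_{j,\ge6}\|_{3r_j,\Lambda_j}\le u\Lambda_j^{5/2},\qquad|\Sigma_j-\Sigma_{j-1}|_{\Lambda_j}\le B'u\Lambda_j,\tag{A3}
$$

and that $\Sigma_j-\Sigma_{j-1}$ has first moment at most $B'u\Lambda_j^{1/2}$.

For $j=0$ this follows by applying the quoted bound to $\mathcal R_{\mathcal C_0}V$. Terms of degree six or more are $O(u^2)$.

Assume the claim through scale $j$. Summing increments gives $|W_{j,4}|_{\Lambda_j}\le CBu$, with first moment at most $CBu\Lambda_j^{-1/2}$. Thus $\|W_j\|_{3r_j,\Lambda_j}\le Cu\Lambda_j^2$, and the nonlinear part of $\mathcal R_SW_j$ is $O(u^2\Lambda_j^3)$. For small $u$,

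$$
\mathcal R_SW_j=W_{j,4}+(\text{tadpole of }W_{j,4})+Z,\qquad\|Z\|_{r_j,\Lambda_{j+1}}\le2u\Lambda_j^{5/2}.
$$

We now check the three parts of (A3).

1. Since $\sup_\tau\|S(\tau)\|\le C\Lambda_j$, the tadpole has norm at most $CBu\Lambda_j$ and first moment at most $CBu\Lambda_j^{1/2}$. Also $|Z_2|_{\Lambda_{j+1}}\le Cu\Lambda_j^{3/2}$. By (A1), the leg factors differ from 1 by $O((j+1)u\Lambda_j)$. With (A2), this gives both bounds on $\Sigma_{j+1}-\Sigma_j$, with $B'=CB$.

2. The quartic kernel changes by $|Z_4|_{\Lambda_{j+1}}\le Cu\Lambda_j^{1/2}$, with $C$ independent of $B$, plus $O((j+1)u^2\Lambda_j)$ from the legs. This gives the first bound in (A3), for large $B$ and then small $u$.

3. The leg factors have norm at most 2, so
$$
\|W_{j+1,\ge6}\|_{3r_{j+1},\Lambda_{j+1}}\le(6/\sqrt\gamma)^6\,2u\Lambda_j^{5/2}=u\Lambda_{j+1}^{5/2}.
$$

This closes the induction, and each step is analytic in $U$.

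*Conclusion.* Summing increments shows that $\Sigma_J=\Sigma_{\rm imp}[\mathcal G]$ has integral norm and first moment at most $Cu$. This is (13).

Since ${\rm diam}^{1/4}\le\Lambda^{-1/4}(1+\Lambda\,{\rm diam})$, the integral of $|W_{J,4}|(1+{\rm diam}^{1/4})$ is at most $Cu\sum_j\Lambda_j^{1/4}\le Cu$.

Now vary $\mathcal G$ along a segment in $\mathcal K$. By the semigroup property and (A2), the first variation of $\Sigma$ is the tadpole of $W_{J,4}$ with the line

$$
(1-\mathcal G\Sigma)^{-1}\,\delta\mathcal G\,(1-\Sigma\mathcal G)^{-1}.
$$

This line is bounded in time by $C\|\delta\mathcal G\|_1$. Therefore $\|\delta\Sigma\|_*\le Cu\|\delta\mathcal G\|_1$, and integration along the segment gives (14). ∎
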